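\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sSp}{s\mathrm{Sp}}

\title{Almost commuting self-adjoint operators\\ and approximate containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Lin proved that an almost commuting $n$-tuple of self-adjoint operators is near a commuting one, provided that its synthetic-spectrum is close to its essential synthetic-spectrum. We give a short proof, with the same constants, using only functional calculus and infinite direct sums. The tuple approximately contains, and is approximately contained in, one explicit diagonal tuple. A Cantor--Bernstein argument then shows that the two are close, up to unitary equivalence. The method also applies to Hilbert modules over purely infinite simple $C^*$-algebras.
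\end{abstract}

\section{Introduction}

In connection with quantum measurement, Mumford \cite[Chapter 14]{Mf} asked when self-adjoint operators with small commutators can be approximated by commuting ones. Given $n\in\N$ and $\ep>0$, one looks for $\dt>0$ such that self-adjoint contractions $T_1,\dots,T_n$ with
\begin{equation}\label{comm}
\|T_iT_j-T_jT_i\|<\dt,\qquad 1\le i,j\le n,
\end{equation}
admit self-adjoint operators $S_1,\dots,S_n$ on the same space with
\begin{equation}\label{near}
S_iS_j=S_jS_i\quad\text{and}\quad \|T_j-S_j\|<\ep,\qquad 1\le i,j\le n.
\end{equation}

For two matrices such a $\dt$ exists, independently of their size, by a theorem of Lin \cite{LinM}; see also \cite{FR,KS}. It does not exist for three matrices \cite{Da}, nor for two operators on an infinite dimensional space, where the Fredholm index is an obstruction. In \cite{Lin}, Lin found a spectral condition which is sufficient for every $n$. The purpose of this paper is to give an elementary proof of that result.

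\begin{thm}[{\cite[Theorem 1.1]{Lin}}]\label{main}
For every $n\in\N$ and $\ep>0$ there is $\dt>0$ with the following property. Let $T=(T_1,\dots,T_n)$ be self-adjoint contractions on an infinite dimensional separable Hilbert space $H$ which satisfy \eqref{comm} and
\begin{equation}\label{haus}
d_H\bigl(\sSp^{\ep/8}(T),\ \sSp^{\ep/8}_{ess}(T)\bigr)<\ep/8 .
\end{equation}
Then there are bounded self-adjoint operators $S_1,\dots,S_n$ on $H$ satisfying \eqref{near}.
\end{thm}

Here $d_H$ is the Hausdorff distance, and the two sets are the synthetic-spectrum and the essential synthetic-spectrum of $T$ (Definition \ref{Dsp}). A change in one step of our proof gives the version for Hilbert modules.

\begin{thm}[{\cite[Theorem 1.2(ii)]{Lin}}]\label{module}
Let $H$ be a countably generated Hilbert module over a $\sigma$-unital purely infinite simple $C^*$-algebra, with $K(H)\ne L(H)$. Then Theorem \ref{main} holds with $T_j,S_j\in L(H)$, the essential synthetic-spectrum being taken in $L(H)/K(H)$.
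\end{thm}

The proof in \cite{Lin} first solves the problem in the Calkin algebra. This uses an earlier stability theorem for purely infinite simple $C^*$-algebras, Dadarlat's $KK$-theoretic uniqueness theorems and embeddings into $O_2$. It then lifts projections and applies a stable uniqueness theorem of Gong and Lin. We use none of these, nor any lemma of \cite{Lin}.

Instead, let $D$ be the diagonal tuple whose joint eigenvalues are the centers of the balls forming $\sSp^{\ep/8}_{ess}(T)$, each with infinite multiplicity. A partition of unity shows that $T$ is approximately a direct summand of $D$. A sequence of approximate eigenvectors shows that $D$ is approximately a direct summand of $T$. Since $D$ is its own infinite repeat, these facts force $T\approx T\oplus D\approx D$.

The ingredients have precedents. The last step is Pe\l czy\'nski's decomposition method \cite{Pe}, or the Eilenberg swindle, used as in the proof of Voiculescu's theorem \cite{Vo}. The closest earlier work is that of Gerhold, Pandey, Shalit and Solel \cite[Theorem 2.6]{GPSS} and of Gerhold and Shalit \cite{GS}. They show that unitary tuples which nearly dilate each other are close after a change of representation, and \cite{GS} applies this to approximate commutation relations. Proposition \ref{CB} is an elementary relative of their result in which the representation is kept. Making an almost commuting pair nearly commuting by adding a commuting summand goes back to Davidson \cite{Da}, and a comparison of spectrum with essential spectrum appears in Berg and Davidson \cite{BD}. Approximate joint eigenvectors at points of the synthetic-spectrum were obtained by Lin \cite{LinA}. Our contribution is to see that two direct containments suffice for Theorem \ref{main}.

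Section 2 fixes notation. Section 3 contains the Cantor--Bernstein argument. In Section 4 we construct the two containments and prove Theorem \ref{main}. Section 5, which is not needed for Theorem \ref{main}, proves Theorem \ref{module}. Section 6 has two closing remarks.

\section{Preliminaries}

\begin{df}\label{Dtuple}
A \emph{tuple} is an $n$-tuple $A=(A_1,\dots,A_n)$ of bounded self-adjoint operators on a Hilbert space $H_A$. Direct sums $A\oplus B$ and infinite repeats $A^\infty=A\oplus A\oplus\cdots$ are formed coordinatewise, and $\cong$ denotes simultaneous unitary equivalence. Put
\[
d(A,B)=\inf_U\ \max_j\|A_j-U^*B_jU\|,
\]
the infimum being over all unitaries $U:H_A\to H_B$. The function $d$ is symmetric, satisfies the triangle inequality, and $d(A\oplus C,B\oplus C)\le d(A,B)$.

Write $A\prec_\alpha B$ if there is an isometry $V:H_A\to H_B$ with
\[
\|B_jV-VA_j\|\le\alpha,\qquad 1\le j\le n.
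\]
This implies $A^\infty\prec_\alpha B^\infty$. Both $d$ and $\prec_\alpha$ depend only on unitary equivalence classes.
\end{df}

\begin{df}[{\cite[Definition 2.7]{Lin}}]\label{Dsp}
Let $0<\eta<1$, and let $k$ be the least positive integer with $2/k<\eta/(1+2\sqrt n)$. In particular $1/k<\eta/6$. Put $\Gamma=\{m/k: m\in\Z,\ |m|\le k\}$ and
\[
\theta_s(t)=\min\bigl\{1,\ \max\{0,\ 4-4|t-s|/\eta\}\bigr\},\qquad s\in\Gamma .
\]
Thus $\theta_s(t)=1$ for $|t-s|\le3\eta/4$, and $|t-s|\,\theta_s(t)\le 3\eta/4$ for all $t$. For self-adjoint contractions $T=(T_1,\dots,T_n)$ on $H$ and $x\in\Gamma^n$, let
\[
\Theta_x=\theta_{x_1}(T_1)\,\theta_{x_2}(T_2)\cdots\theta_{x_n}(T_n).
\]
With $\pi$ the quotient map onto the Calkin algebra, set
\[
E=\{x\in\Gamma^n:\|\Theta_x\|\ge1-\eta\},\qquad
G=\{x\in\Gamma^n:\|\pi(\Theta_x)\|\ge1-\eta\}.
\]
The \emph{synthetic-spectrum} $\sSp^\eta(T)$ is the union of the closed Euclidean balls in $[-1,1]^n$ of radius $\eta$ centered at the points of $E$. The \emph{essential synthetic-spectrum} $\sSp^\eta_{ess}(T)$ is the corresponding union for $G$.
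\end{df}

\begin{df}\label{DD}
When $G\neq\emptyset$, let $D$ be the commuting tuple $D_j=\bigoplus_{y\in G}y_j1_H$. Since $H$ is infinite dimensional, $D\cong D^\infty$.
\end{df}

\begin{df}\label{Do}
Fix $n$ and $\eta$, and suppose that the contractions $T_j$ satisfy \eqref{comm}. We write $o(1)$ for a number or operator whose norm is bounded by a function of $(n,\eta,\dt)$ alone which tends to $0$ as $\dt\to0$. Likewise, ``$\dt$ is small enough'' refers to a bound depending only on $n$ and $\eta$.

For fixed $f,g\in C([-1,1])$,
\begin{equation}\label{reorder}
f(T_i)g(T_j)=g(T_j)f(T_i)+o(1).
\end{equation}
This follows from $\|T_i^aT_j^b-T_j^bT_i^a\|\le ab\dt$ and the Weierstrass theorem. We apply it only to finitely many functions, determined by $n$ and $\eta$. So the factors in each of the products below may be reordered at a cost of $o(1)$.
\end{df}

\section{Tuples of infinite multiplicity}

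In this section no commutation relations are assumed.

\begin{lem}\label{split}
If $A\prec_\alpha B$, then $d(B,A\oplus R)\le 2\alpha/\sqrt3$ for some tuple $R$ (possibly on the zero space).
\end{lem}

\begin{proof}
Let $V$ be the given isometry, let $P=VV^*$, and let $R$ be the compression of $B$ to the range of $1-P$. The tuple $B_j'=VA_jV^*+(1-P)B_j(1-P)$ is unitarily equivalent to $A\oplus R$. The self-adjoint operator $Z=B_j-B_j'$ satisfies
\[
\|ZP\|=\|(B_jV-VA_j)V^*\|\le\alpha\quad\text{and}\quad(1-P)Z(1-P)=0.
\]
For a unit vector $\xi$, put $u=P\xi$, $w=\xi-u$ and $t=\|u\|^2$. Then
\[
|\la Z\xi,\xi\ra|=|\mathrm{Re}\,\la Zu,u+2w\ra|\le\alpha\sqrt{t(4-3t)}\le 2\alpha/\sqrt3 .
\]
Hence $\|Z\|\le2\alpha/\sqrt3$.
\end{proof}

\begin{prop}\label{CB}
Let $T$ and $D$ be tuples with $D\cong D^\infty$. If $D\prec_\alpha T$ and $T\prec_\beta D$, then
\[
d(T,D)\le\frac{4}{\sqrt3}\,(\alpha+\beta).
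\]
\end{prop}

\begin{proof}
We first note that, for any tuples $A$ and $B$,
\begin{equation}\label{absorb}
A^\infty\prec_\gamma B\quad\Longrightarrow\quad d(B,A\oplus B)\le4\gamma/\sqrt3 .
\end{equation}
Indeed, Lemma \ref{split} gives $C=A^\infty\oplus R$ with $d(B,C)\le2\gamma/\sqrt3$. Since $C\cong A\oplus C$,
\[
d(B,A\oplus B)\le d(B,C)+d(A\oplus C,A\oplus B)\le 2\,d(B,C).
\]

Now $D^\infty\cong D\prec_\alpha T$ and $T^\infty\prec_\beta D^\infty\cong D$. By \eqref{absorb}, $d(T,D\oplus T)\le4\alpha/\sqrt3$ and $d(D,T\oplus D)\le4\beta/\sqrt3$. The triangle inequality finishes the proof.
\end{proof}

\section{Almost commuting tuples}

Throughout this section $0<\eta\le1/8$, and $T$ is a tuple of contractions satisfying \eqref{comm} on an infinite dimensional separable Hilbert space $H$. The sets $E$, $G$ and the tuple $D$ are those of Section 2.

\begin{lem}\label{TinD}
Suppose that every point of $E$ is within distance $r$ of some point of $G$. If $\dt$ is small enough, then $G\ne\emptyset$ and $T\prec_{r+\eta/5}D$.
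\end{lem}

\begin{proof}
For $s\in\Gamma$ let $f_s(t)=\max\{0,\,1-k|t-s|\}^{1/2}$. Then $\sum_sf_s^2=1$ on $[-1,1]$, and $f_s(t)=0$ for $|t-s|\ge1/k$. Put
\[
F_x=f_{x_1}(T_1)\cdots f_{x_n}(T_n),\qquad x\in\Gamma^n .
\]
Summing first over $x_1$, then over $x_2$, and so on, we get $\sum_xF_x^*F_x=1$. So the column
\[
V:H\to\bigoplus_{x\in\Gamma^n}H,\qquad V\xi=(F_x\xi)_x,
\]
is an isometry.

Since $\theta_sf_s=f_s$, \eqref{reorder} gives $F_x=\Theta_xF_x+o(1)$. If $x\notin E$, it follows that $\|F_x\|\le(1-\eta)\|F_x\|+o(1)$. As $\eta$ is fixed,
\begin{equation}\label{small}
F_x=o(1)\qquad\text{for }x\notin E .
\end{equation}
Because $V$ is an isometry, $E\neq\emptyset$ for small $\dt$, and therefore $G\ne\emptyset$.

For $x\in\Gamma^n$ let $p(x)$ be a point of $G$ nearest to $x$, and put $N_j=\bigoplus_xp(x)_j1_H$. Since $p$ maps $\Gamma^n$ onto $G$, we have $N\cong D$. The $x$-entry of the column $N_jV-VT_j$ is
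\[
(p(x)_j-x_j)F_x+F_x(x_j-T_j).
\]
We estimate the two resulting columns separately.

In the first, $|p(x)_j-x_j|\le r$ for $x\in E$, and the other entries are $o(1)$ by \eqref{small}. So its norm is at most $r+o(1)$.

In the second, \eqref{reorder} gives $F_x(x_j-T_j)=F_x'+o(1)$, where $F_x'$ is the product $F_x$ with its $j$-th factor replaced by $(x_j-T_j)f_{x_j}(T_j)$. Since $\sum_s(s-t)^2f_s(t)^2\le k^{-2}$ on $[-1,1]$, the same successive summation as above gives $\sum_xF_x'^*F_x'\le k^{-2}$. So this column has norm at most $1/k+o(1)$.

Thus $\|N_jV-VT_j\|\le r+\eta/6+o(1)$, which is at most $r+\eta/5$ for small $\dt$.
\end{proof}

\begin{lem}\label{DinT}
If $\dt$ is small enough and $G\neq\emptyset$, then $D\prec_\eta T$.
\end{lem}

\begin{proof}
Let $y\in G$. Moving $T_j-y_j$ next to the factor $\theta_{y_j}(T_j)$, we obtain, for small $\dt$,
\begin{equation}\label{local}
\|(T_j-y_j)\Theta_y\|\le3\eta/4+o(1)\le4\eta/5,\qquad 1\le j\le n.
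\end{equation}
Let $M\subset H$ be a finite dimensional subspace. Since $\|\pi(\Theta_y)\|\ge7/8$, the restriction of $\Theta_y$ to any closed subspace of finite codimension has norm at least $7/8$. So there is a unit vector $\xi\perp\Theta_y^*M$ with $\|\Theta_y\xi\|\ge4/5$. By \eqref{local}, the unit vector $e=\Theta_y\xi/\|\Theta_y\xi\|$ satisfies
\begin{equation}\label{eigen}
e\perp M\quad\text{and}\quad\|(T_j-y_j)e\|\le\eta,\qquad 1\le j\le n.
\end{equation}

List the points of $G$ as $y^1,y^2,\dots$, each one infinitely often. We may realize $D$ on $\ell^2$ as $D_j=\mathrm{diag}(y^1_j,y^2_j,\dots)$. Choose unit vectors $e_m$ inductively, and write $L_m=\mathrm{span}\{e_m,T_1e_m,\dots,T_ne_m\}$. At step $m$, take $e_m$ as in \eqref{eigen}, with $y=y^m$ and with $M$ the span of all $L_l$ and $T_jL_l$ for $l<m$, $1\le j\le n$. As the $T_j$ are self-adjoint, the spaces $L_m$ are mutually orthogonal.

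Let $W:\ell^2\to H$ be the isometry taking the $m$-th basis vector to $e_m$. Then $T_jW-WD_j$ takes the $m$-th basis vector to $(T_j-y^m_j)e_m\in L_m$. These vectors are mutually orthogonal and have norm at most $\eta$. Hence $\|T_jW-WD_j\|\le\eta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $\ep>1$, take $S_j=0$. Otherwise put $\eta=\ep/8$, and take $\dt$ small enough for Lemmas \ref{TinD} and \ref{DinT}.

A point of $E$ lies in $\sSp^\eta(T)$. By \eqref{haus} it is within $\eta$ of a point of $\sSp^\eta_{ess}(T)$, and hence within $2\eta$ of a point of $G$. The two lemmas give $T\prec_{11\eta/5}D$ and $D\prec_\eta T$. By Proposition \ref{CB},
\[
d(T,D)\le\frac4{\sqrt3}\cdot\frac{16}{5}\,\eta<8\eta=\ep .
\]
So $S_j=U^*D_jU$ satisfies \eqref{near} for a suitable unitary $U$.
\end{proof}

\section{Hilbert modules}

We use three standard facts; see \cite[Section 4.1]{Ro} for the last two.
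\begin{enumerate}
\item[(a)] If $H$ is a countably generated Hilbert $A$-module, then $K(H)$ is $\sigma$-unital and isomorphic to a hereditary subalgebra of $A\otimes\mathcal K$, and $L(H)$ is its multiplier algebra \cite{Ka}.
\item[(b)] A non-unital, $\sigma$-unital, purely infinite simple $C^*$-algebra is isomorphic to $C\otimes\mathcal K$ for some unital purely infinite simple $C$ \cite{Zh,Br}.
\item[(c)] For every nonzero positive element $c$ of such an algebra $C$ there is $z\in C$ with $z^*cz=1$.
\end{enumerate}
It follows from (c) that if $a\in C$ is positive and $\|a\|>\lambda>0$, there is $b\in C$ with
\begin{equation}\label{pi}
b^*ab=1\quad\text{and}\quad\|b\|\le\lambda^{-1/2}.
\end{equation}
Indeed, for $c=(a-\lambda)_+$ the isometry $v=c^{1/2}z$ has $v^*av\ge\lambda$, and we take $b=v(v^*av)^{-1/2}$.

\begin{proof}[\bf Proof of Theorem \ref{module}]
Again we may assume $\eta=\ep/8\le1/8$, and we take the same $\dt$. The statement depends only on the pair $K(H)\subset L(H)$. By (a) and (b) we may therefore assume that $H=\ell^2(C)$, with $C$ unital, purely infinite and simple. In particular $H$ is isomorphic to the direct sum of countably many copies of itself.

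In Definition \ref{Dtuple} we now require all maps to be adjointable. Section 3 remains valid, the norm of $Z$ in Lemma \ref{split} being estimated in a faithful representation. Lemma \ref{TinD} and inequality \eqref{local} hold with the same proofs. As $\frac4{\sqrt3}(\frac{11}5+\frac65)<8$, it suffices to show that $D\prec_{6\eta/5}T$.

Let $P_N$ be the projection onto the first $N$ coordinates, with $P_0=0$. These projections form an approximate unit of $K(H)$. We claim that for $y\in G$, $N\ge0$ and $\gamma>0$ there is a finitely supported $e\in H$ with
\begin{equation}\label{claim}
\la e,e\ra=1,\quad P_Ne=0,\quad\|P_NT_je\|<\gamma,\quad\|(T_j-y_j)e\|\le\eta\qquad(1\le j\le n).
\end{equation}
For every $l$ we have $\|\Theta_y(1-P_l)\|\ge7/8>6/7$. Choose $\xi\in(1-P_l)H$ with $\|\xi\|\le1$ and $\|\Theta_y\xi\|>6/7$. Apply \eqref{pi} to $a=\la\Theta_y\xi,\Theta_y\xi\ra$ and $\lambda=(6/7)^2$, and put $v_l=\Theta_y\xi b$. Then $\la v_l,v_l\ra=1$, and \eqref{local} gives $\|(T_j-y_j)v_l\|\le14\eta/15$. Since $P_N\Theta_y$ and $P_NT_j\Theta_y$ lie in $K(H)$, both $P_Nv_l$ and $P_NT_jv_l$ tend to $0$ as $l\to\infty$. Taking first $l$ and then $N'$ large, we can make $u=(P_{N'}-P_N)v_l$ as close to $v_l$ as we wish. Then $e=u\la u,u\ra^{-1/2}$ satisfies \eqref{claim}.

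List $G$ as $y^1,y^2,\dots$ as before, and realize $D_j$ as $\mathrm{diag}(y^1_j,y^2_j,\dots)$ on $\ell^2(C)$. We choose integers $0=N_0<N_1<\cdots$ and vectors $e_m\in Q_mH$, where $Q_m=P_{N_m}-P_{N_{m-1}}$, such that for all $j$
\[
\la e_m,e_m\ra=1,\qquad\|(T_j-y_j^m)e_m\|\le\eta,\qquad\|(1-Q_m)T_je_m\|\le2^{-m}\eta/5 .
\]
To do so, apply \eqref{claim} with $N=N_{m-1}$ and $\gamma=2^{-m}\eta/10$, and then take $N_m$ large.

The map $W((c_m)_m)=\sum_me_mc_m$ is a direct sum of adjointable isometries $C\to Q_mH$, so it is an adjointable isometry. The $m$-th column of $T_jW-WD_j$ is
\[
Q_m(T_j-y^m_j)e_m+(1-Q_m)T_je_m .
\]
The first terms form a block diagonal map of norm at most $\eta$. The norms of the second terms add up to at most $\eta/5$. Thus $D\prec_{6\eta/5}T$.
\end{proof}

\section{Epilogue}

\begin{rem}
The proof identifies the commuting tuple. For $\ep\le1$ it has finite joint spectrum $G$, and each joint eigenvalue has infinite multiplicity. Condition \eqref{haus} enters only through the number $r$ of Lemma \ref{TinD}. Without it, for $0<\eta\le1/8$ and $\dt$ small enough, Section 4 gives
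\[
d(T,D)\le\frac4{\sqrt3}\Bigl(r+\frac{6\eta}5\Bigr)
\]
whenever each point of $E$ is within $r$ of a point of $G$.
\end{rem}

\begin{rem}
No index has to be computed, because $T^\infty$ can be formed with the same commutator bounds as $T$, and $T\oplus T^\infty\cong T^\infty$. This is also the limit of the method. We do not reprove the results of \cite{Lin} in which infinite repeats are not available inside the algebra, such as the case $K(H)=L(H)$ of its Theorem 1.2 and the axiomatic Theorem 4.6. Nor do we treat its results on pairs.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BD} I. D. Berg and K. R. Davidson, \emph{Almost commuting matrices and a quantitative version of the Brown--Douglas--Fillmore theorem}, Acta Math. 166 (1991), 121--161.

\bibitem{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. 71 (1977), 335--348.

\bibitem{Da} K. R. Davidson, \emph{Almost commuting Hermitian matrices}, Math. Scand. 56 (1985), 222--240.

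\bibitem{FR} P. Friis and M. R\o rdam, \emph{Almost commuting self-adjoint matrices -- a short proof of Huaxin Lin's theorem}, J. Reine Angew. Math. 479 (1996), 121--131.

\bibitem{GPSS} M. Gerhold, S. K. Pandey, O. M. Shalit and B. Solel, \emph{Dilations of unitary tuples}, arXiv:2006.01869.

\bibitem{GS} M. Gerhold and O. M. Shalit, \emph{Dilation distance and the stability of ergodic commutation relations}, arXiv:2406.05864.

\bibitem{KS} I. Kachkovskiy and Y. Safarov, \emph{Distance to normal elements in $C^*$-algebras of real rank zero}, J. Amer. Math. Soc. 29 (2016), 61--80.

\bibitem{Ka} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980), 133--150.

\bibitem{LinM} H. Lin, \emph{Almost commuting selfadjoint matrices and applications}, Fields Inst. Commun. 13, Amer. Math. Soc., 1997, 193--233.

\bibitem{Lin} H. Lin, \emph{Almost commuting self-adjoint operators and measurements}, arXiv:2401.04018.

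\bibitem{LinA} H. Lin, \emph{Existence of approximately macroscopically unique states}, Comm. Math. Phys. (2025); arXiv:2402.12609.

\bibitem{Mf} D. Mumford, \emph{Numbers and the World: Essays on Math and Beyond}, Amer. Math. Soc., 2023.

\bibitem{Pe} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960), 209--228.

\bibitem{Ro} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.

\bibitem{Vo} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

\bibitem{Zh} S. Zhang, \emph{Certain $C^*$-algebras with real rank zero and their corona and multiplier algebras, Part I}, Pacific J. Math. 155 (1992), 169--197.

\end{thebibliography}

\end{document}
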